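# On the detection thresholds and asymptotic powers of Sobolev tests: a proof by coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Portugués, Paindaveine, and Verdebout obtained the detection thresholds and asymptotic powers of Sobolev tests for symmetry of directions under local rotationally symmetric alternatives. We give a short proof of their results, based on two facts: (*i*) by a coupling, the vector whose squared norm is the test statistic behaves, once centered, as it does under the null hypothesis, however slowly the alternatives approach uniformity; and (*ii*) one Gaussian integral gives the centering in closed form and explains the role of parity. A single theorem covers finite and infinite tests, all dimensions, and every pattern of vanishing derivatives of the angular function, under weaker differentiability assumptions than the original ones.

## 1 Introduction

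Directional data are observations on the unit hypersphere $\mathcal S^{p-1}:=\{\mathbf x\in\mathbb R^p:\|\mathbf x\|=1\}$; see Mardia and Jupp (2000) for a general account. Their analysis often starts with a test of uniformity, and hypotheses such as isotropy or rotational symmetry can be tested in the same way after a projection. Many of the standard procedures, including the Rayleigh and Bingham tests, belong to the class of *Sobolev tests* of Beran (1968) and Giné (1975).

The local powers of this class were found by García-Portugués, Paindaveine, and Verdebout (2021), hereafter GPV. They consider densities proportional to $f(\kappa_n\mathbf u'\boldsymbol\theta)$ with $\kappa_n\to0$. They show that the *detection threshold* of a test, in the terminology of Bhattacharya (2019), is $\kappa_n\asymp n^{-1/(2k_*)}$, where the integer $k_*$ depends on the coefficients of the test and on the derivatives of $f$ at zero. Their Theorems 2 and 3 deal with finite tests and their Theorem 4 with infinite tests. These results have been applied by Fernández-de-Marcos and García-Portugués (2024) and Reverbel (2026), and we know of no other proof of them.

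The classical local theory of quadratic statistics is that of Gregory (1977); see Balasubramanian et al. (2017) and Bolón and Paindaveine (2026) for recent uses of this type of result, and Cheng et al. (2017) for related limits in the two-sample problem. Gregory's theory requires contiguity, which fails here in general. For instance, the Bingham test has its threshold at von Mises–Fisher alternatives against which the Rayleigh test is already consistent. GPV therefore argue directly. They work in an explicit basis of spherical harmonics and expand the non-null moments, normalizing constant included, by inverting triangular matrices. They then apply a central limit theorem for triangular arrays, and reach infinite tests through a separate truncation argument in Wasserstein distance.

In the present paper, we prove all three theorems at once without these steps. We generate the sample by redrawing a vanishing fraction of a uniform sample. To first order, this only translates the vector that underlies the statistic, so the only limit theorem needed is the null one. The translation is computed from Taylor's formula and the mean value property of harmonic functions. The normalizing constant enters only through the fact that it tends to one.

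The tools are classical. The Hilbert space view of Sobolev statistics is due to Giné (1975), and coupling two distributions through a common component is a standard device (Lindvall, 1992). Identity (7) below is the real form of the Hecke–Bochner identity, with its usual proof (Stein and Weiss, 1971, Theorem IV.3.4). Passing from Gaussian to spherical integrals is explained in Folland (2001). Our contribution is the way these tools are combined. No result of GPV is used.

Section 2 defines the tests, and Section 3 describes their null behavior. Section 4 states the coupling result and the moment formula. Section 5 gives the main theorem and the results of GPV that follow from it. Section 6 discusses further questions. All proofs are in the appendices.

We close this introduction with some notation. Densities are taken with respect to the uniform probability measure $\nu_p$ on $\mathcal S^{p-1}$, and $\mathrm E_0$ denotes expectation when $\mathbf U$ has distribution $\nu_p$. We write $\mathbb I[A]$ for the indicator of $A$, $f^{\underline k}$ for the $k$th derivative of $f$, and $k\sim j$ when $k-j$ is even. The symbol $\stackrel{\mathcal D}{\to}$ stands for weak convergence as $n\to\infty$. In a sum $\sum_k w_k\chi^2_{d_k}(\xi_k)$, the chi-square variables are independent, with $d_k$ degrees of freedom and non-centrality parameters $\xi_k$ (omitted when zero).

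## 2 Testing problems and Sobolev tests

Let $\mathbf Z_1,\ldots,\mathbf Z_n$ be a random sample in $\mathbb R^d$, and let $\boldsymbol\Gamma$ be a $p\times d$ matrix with orthonormal rows, where $p\ge2$ is fixed throughout. The null hypothesis is that the directions $\mathbf U_i:=\boldsymbol\Gamma\mathbf Z_i/\|\boldsymbol\Gamma\mathbf Z_i\|$ are uniform on $\mathcal S^{p-1}$. The case $p=d$ corresponds to isotropy, and the case $p=d-1$ gives tests of rotational symmetry about a specified axis. Only the $\mathbf U_i$'s matter below.

The Sobolev test with real coefficients $v=(v_k)_{k\ge1}$, not all zero, rejects for large values of
$$
S_v^{(n)}:=\frac1n\sum_{i,j=1}^n\sum_{k=1}^\infty v_k^2\,\gamma_{p,k}\,C_k(\mathbf U_i'\mathbf U_j).
$$
For $p=2$, $C_k$ is the Chebyshev polynomial of the first kind and $\gamma_{p,k}:=2$. For $p\ge3$, $C_k$ is the Gegenbauer polynomial with index $(p-2)/2$ and $\gamma_{p,k}:=1+2k/(p-2)$. The test is *finite* if only finitely many $v_k$ are non-zero. The Rayleigh and Bingham tests have a single non-zero coefficient, at rank one and two, respectively.

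## 3 Spherical harmonics and behavior under the null hypothesis

Let $\mathcal H_k^p$ be the space of restrictions to $\mathcal S^{p-1}$ of the harmonic polynomials that are homogeneous of degree $k$, and let $d_{p,k}$ be its dimension. Stack any orthonormal basis of $\mathcal H_k^p\subset L^2(\nu_p)$ into a vector $\mathbf G_{p,k}$. We need two textbook facts (Dai and Xu, 2013, Chapter 1). First, the spaces $\mathcal H_k^p$, $k\ge0$, are mutually orthogonal, and $\mathcal H_0^p$ consists of the constants. Second, the addition formula holds: for $k\ge1$ and $\mathbf u,\mathbf w\in\mathcal S^{p-1}$,
$$
\mathbf G_{p,k}(\mathbf u)'\mathbf G_{p,k}(\mathbf w)=\gamma_{p,k}C_k(\mathbf u'\mathbf w),
\qquad
\|\mathbf G_{p,k}(\mathbf u)\|^2=d_{p,k}.
\tag{1}
$$

As in GPV, we always assume that $M_v:=\sum_{k\ge1}v_k^2d_{p,k}<\infty$. Concatenating the blocks $v_k\mathbf G_{p,k}$ gives a continuous map into the sequence space $\ell^2$,
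$$
\mathbf G(\mathbf u):=\big(v_k\mathbf G_{p,k}(\mathbf u)\big)_{k\ge1},
\qquad\text{with }\ \|\mathbf G(\mathbf u)\|^2=M_v\ \text{ and }\ \mathrm E_0[\mathbf G(\mathbf U)]=\mathbf 0 .
$$
By (1),
$$
S_v^{(n)}=\|\mathbf T^{(n)}\|^2,\qquad \mathbf T^{(n)}:=\frac1{\sqrt n}\sum_{i=1}^n\mathbf G(\mathbf U_i).
$$
Put $\mathbf W:=(v_k\mathbf N_k)_{k\ge1}$, where the $\mathbf N_k$'s are independent standard normal vectors of dimensions $d_{p,k}$. Since $\mathrm E\|\mathbf W\|^2=M_v$, this is a random element of $\ell^2$. The next result is the usual central limit theorem in $\ell^2$.

**Proposition 1.** *Under the null hypothesis, $\mathbf T^{(n)}\stackrel{\mathcal D}{\to}\mathbf W$ in $\ell^2$.*

In particular, the null limit of $S_v^{(n)}$ is $\|\mathbf W\|^2=\sum_kv_k^2\chi^2_{d_{p,k}}$, as shown by Giné (1975).

## 4 Asymptotics under the alternative: a coupling and a moment formula

An *angular function* is a Borel function $f:\mathbb R\to[0,\infty)$ with $f(0)=1$. Fix $\boldsymbol\theta\in\mathcal S^{p-1}$. As in Section 4 of GPV, $(\kappa_n)$ always denotes a positive sequence converging to zero, and $\mathrm P^{(n)}_{\kappa_n,f}$ is the hypothesis that $\mathbf U_1,\ldots,\mathbf U_n$ are independent with density
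$$
g_n(\mathbf u):=\frac{f(\kappa_n\mathbf u'\boldsymbol\theta)}{\mathrm E_0[f(\kappa_n\mathbf U'\boldsymbol\theta)]}.
\tag{2}
$$
If $f$ is continuous at zero, then the numerator tends to one uniformly in $\mathbf u$. The denominator then tends to one as well, so $g_n\to1$ uniformly. This is enough to control the fluctuations of $\mathbf T^{(n)}$.

**Proposition 2.** *Let $\mathbf U_1,\ldots,\mathbf U_n$ be independent with density $g_n$, where $(g_n)$ is any sequence of densities such that $\inf_{\mathbf u}g_n(\mathbf u)\to1$. Then $\mathbf T^{(n)}-\sqrt n\,\mathrm E[\mathbf G(\mathbf U_1)]\stackrel{\mathcal D}{\to}\mathbf W$ in $\ell^2$.*

No rate of convergence is imposed on $g_n$, so contiguity is irrelevant. It remains to evaluate the centering. For integers $k\ge1$ and $j\ge0$, put
$$
\beta_{k,j}:=
\begin{cases}
\Big(2^r\,r!\prod_{i=0}^{k+r-1}(p+2i)\Big)^{-1}&\text{if } j=k+2r\text{ for an integer } r\ge0,\\
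0&\text{otherwise.}
\end{cases}
$$
The following is the Funk–Hecke formula for monomials, which we prove directly.

**Proposition 3.** *For any $k\ge1$, $j\ge0$, and $\varphi\in\mathcal H_k^p$,*
$$
\frac1{j!}\,\mathrm E_0\big[(\mathbf U'\boldsymbol\theta)^j\varphi(\mathbf U)\big]=\beta_{k,j}\,\varphi(\boldsymbol\theta).
$$

Applied to each coordinate of $\mathbf G$, this gives
$$
\mathbf b_j:=\frac1{j!}\,\mathrm E_0\big[(\mathbf U'\boldsymbol\theta)^j\mathbf G(\mathbf U)\big]=\big(v_k\beta_{k,j}\mathbf G_{p,k}(\boldsymbol\theta)\big)_{k\ge1}.
\tag{3}
$$
Call an integer $j\ge0$ *visible* if $v_k\ne0$ for some $k\in\{1,\ldots,j\}$ with $k\sim j$. By (1) and (3), $\mathbf b_j\neq\mathbf 0$ if and only if $j$ is visible. This is the source of the parity phenomenon found by GPV.

## 5 Asymptotics under the alternative: local non-null behavior of Sobolev tests

### 5.1 Finite and infinite tests

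The main theorem says that a Sobolev test reacts to the first non-zero derivative of $f$ of visible order.

**Theorem 1.** *Fix an integer $q\ge1$. Let $f$ be an angular function that is $q$ times differentiable at zero, with $f^{\underline j}(0)=0$ for every visible $j<q$. Assume that $n^{1/(2q)}\kappa_n\to\tau\in[0,\infty]$. Then, under $\mathrm P^{(n)}_{\kappa_n,f}$:*

*(i) if $\tau<\infty$, then*
$$
S_v^{(n)}\stackrel{\mathcal D}{\to}\sum_{k=1}^\infty v_k^2\,\chi^2_{d_{p,k}}\big(\xi_{p,k,q}(\tau)\big),
\qquad
\xi_{p,k,q}(\tau):=d_{p,k}\big(\beta_{k,q}\,f^{\underline q}(0)\,\tau^q\big)^2;
\tag{4}
$$

*(ii) if $\tau=\infty$, $q$ is visible, and $f^{\underline q}(0)\ne0$, then $\mathrm P^{(n)}_{\kappa_n,f}[S_v^{(n)}>c]\to1$ for every $c>0$.*

The standing assumption $\kappa_n\to0$ cannot be dropped from (ii). Take $p=3$, $\kappa_n=1$, and $f(s)=1+(3s-5s^3)/4$ on $[-1,1]$. Then $f'(0)\ne0$ but $\mathrm E[\mathbf U_1]=\mathbf 0$, so the Rayleigh statistic is bounded in probability.

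### 5.2 Detection thresholds and parity

Let $k_v:=\min\{k:v_k\ne0\}$. The first corollary contains Theorems 2 and 4 of GPV.

**Corollary 1.** *Let $f$ be an angular function that is $k_v$ times differentiable at zero, fix $\tau>0$, and put*
$$
\xi_{p,k}(\tau):=\frac{d_{p,k}\,(f^{\underline k}(0))^2\,\tau^{2k}}{\prod_{i=0}^{k-1}(p+2i)^2}.
$$
*Then, under $\mathrm P^{(n)}_{\kappa_n,f}$:*

*(i) if $\kappa_n=o(n^{-1/(2k_v)})$, then $S_v^{(n)}\stackrel{\mathcal D}{\to}\sum_kv_k^2\chi^2_{d_{p,k}}$;*

*(ii) if $\kappa_n=n^{-1/(2k_v)}\tau$, then $S_v^{(n)}\stackrel{\mathcal D}{\to}\sum_kv_k^2\chi^2_{d_{p,k}}\big(\mathbb I[k=k_v]\,\xi_{p,k_v}(\tau)\big)$;*

*(iii) if $n^{1/(2k_v)}\kappa_n\to\infty$ and $f^{\underline{k_v}}(0)\ne0$, then $\mathrm P^{(n)}_{\kappa_n,f}[S_v^{(n)}>c]\to1$ for every $c>0$.*

GPV assume $\max\{k:v_k\ne0\}$ derivatives for finite tests and infinitely many for infinite tests. Here $k_v$ derivatives suffice in both cases.

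The second corollary contains their Theorem 3 and Corollary 1, along with the extension to infinite tests that they indicate.

**Corollary 2.** *Let $f$ be an angular function that is $q\ge1$ times differentiable at zero, and fix $\tau>0$.*

*(i) Suppose that $f^{\underline j}(0)\ne0$ for some visible $j\le q$. Let $k_*$ be the smallest such $j$, and put $k_\dagger:=\min\{k:k\sim k_*,\ v_k\ne0\}$. Then, under $\mathrm P^{(n)}_{\kappa_n,f}$ with $\kappa_n=n^{-1/(2k_*)}\tau$,*
$$
S_v^{(n)}\stackrel{\mathcal D}{\to}\sum_{k=1}^\infty v_k^2\,\chi^2_{d_{p,k}}\big(\mathbb I[k_\dagger\le k\le k_*,\ k\sim k_*]\,\xi_{p,k,k_*}(\tau)\big).
$$
*Moreover, the null limit holds if $n^{1/(2k_*)}\kappa_n\to0$, and the test is consistent if $n^{1/(2k_*)}\kappa_n\to\infty$.*

*(ii) If there is no such $j$, then the null limit holds under $\mathrm P^{(n)}_{\kappa_n,f}$ with $\kappa_n=n^{-1/(2q)}\tau$. This is the case when $v_k=0$ for all even (respectively, odd) $k$ and $f^{\underline j}(0)=0$ for all odd (respectively, even) $j\in\{k_v,\ldots,q\}$.*

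For example, the Rayleigh test has $k_*=3$ when $f(s)=\exp(s^3)$. Since $\beta_{1,3}=1/(2p(p+2))$ and $f^{\underline 3}(0)=6$, the limit at $\kappa_n=n^{-1/6}\tau$ is $\chi^2_p\big(9\tau^6/(p(p+2)^2)\big)$, in agreement with GPV.

GPV express the non-centrality parameters in two other ways. Their notation is $t_{p,k}:=\gamma_{p,k}/\sqrt{d_{p,k}}$ and $a_i:=\mathrm E_0[(\mathbf U'\boldsymbol\theta)^i]$, with coefficients $m_{k,j}$ and $c_{k,i}$ defined by $s^j=\sum_{k=0}^jm_{k,j}C_k(s)$ and $C_k(s)=\sum_{i=0}^{\lfloor k/2\rfloor}(-1)^ic_{k,i}s^{k-2i}$. For $1\le k\le j$, we have
$$
j!\,\sqrt{d_{p,k}}\;\beta_{k,j}=\frac{m_{k,j}}{t_{p,k}}=t_{p,k}\sum_{i=0}^{\lfloor k/2\rfloor}(-1)^ic_{k,i}\,a_{k+j-2i}.
\tag{5}
$$
Substituting (5) into (4) gives both of their expressions.

## 6 Perspectives for future research

Proposition 2 uses neither rotational symmetry nor smoothness. For the multi-spiked alternatives and the flat angular functions that GPV propose for further study, the problem is thus reduced to estimating the deterministic vector $\sqrt n\,\mathrm E[\mathbf G(\mathbf U_1)]$.

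Other questions are not covered by our argument, whose error bound (6) below is proportional to $M_v$. The stereographic $U$-statistics of Fernández-de-Marcos and García-Portugués (2024) have $M_v=\infty$, so their conjectured local powers do not follow from Theorem 1. We have also not considered dimensions $p$ that grow with $n$.

## A Proofs of Sections 3 and 4

*Proof of Proposition 1.* By orthonormality and the multivariate central limit theorem, the first $K$ blocks of $\mathbf T^{(n)}$ converge weakly to those of $\mathbf W$. The remaining blocks have expected squared norm $\delta_K:=\sum_{k>K}v_k^2d_{p,k}$, for $\mathbf W$ and for every $\mathbf T^{(n)}$. Hence $\limsup_n|\mathrm E\psi(\mathbf T^{(n)})-\mathrm E\psi(\mathbf W)|\le2\sqrt{\delta_K}$ for any bounded $1$-Lipschitz function $\psi$ on $\ell^2$. Let $K\to\infty$. ∎

*Proof of Proposition 2.* Choose $\varepsilon_n\in(0,1]$ with $\varepsilon_n\to0$ and $g_n\ge1-\varepsilon_n$. Then $g_n=(1-\varepsilon_n)+\varepsilon_n\tilde g_n$ for some density $\tilde g_n$. We may therefore generate the sample as follows. Start from a uniform sample $\mathbf X_1,\ldots,\mathbf X_n$. Independently for each $i$, set $\mathbf U_i:=\mathbf X_i$ with probability $1-\varepsilon_n$, and otherwise draw $\mathbf U_i$ from $\tilde g_n$.

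The differences $\mathbf D_i:=\mathbf G(\mathbf U_i)-\mathbf G(\mathbf X_i)$ are independent and identically distributed, with mean $\mathrm E[\mathbf G(\mathbf U_1)]$. Their norm is at most $2\sqrt{M_v}$, and each is non-zero with probability at most $\varepsilon_n$. Since variances add,
$$
\mathrm E\bigg\|\mathbf T^{(n)}-\sqrt n\,\mathrm E[\mathbf G(\mathbf U_1)]-\frac1{\sqrt n}\sum_{i=1}^n\mathbf G(\mathbf X_i)\bigg\|^2
=\mathrm E\|\mathbf D_1-\mathrm E\mathbf D_1\|^2\le4M_v\,\varepsilon_n\to0.
\tag{6}
$$
The result follows from Proposition 1, applied to the $\mathbf X_i$'s, and Slutsky's lemma. ∎

*Proof of Proposition 3.* Regard $\varphi$ as a harmonic polynomial on $\mathbb R^p$, homogeneous of degree $k$. Let $\mathbf N$ be standard normal in $\mathbb R^p$, so that $\mathbf N=R\mathbf U$ with $R^2$ a $\chi_p^2$ variable independent of the uniform direction $\mathbf U$. For real $s$, completing the square and then using the mean value property of $\varphi$ on the spheres centered at $s\boldsymbol\theta$ gives
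$$
\mathrm E\big[e^{s\mathbf N'\boldsymbol\theta}\varphi(\mathbf N)\big]
=e^{s^2/2}\,\mathrm E[\varphi(s\boldsymbol\theta+\mathbf N)]
=e^{s^2/2}\varphi(s\boldsymbol\theta)
=s^ke^{s^2/2}\varphi(\boldsymbol\theta).
\tag{7}
$$
Compare the coefficients of $s^j$, which is legitimate since $e^{|s|R}|\varphi(\mathbf N)|$ is integrable. On the left, the coefficient is $\mathrm E[R^{j+k}]\,\mathrm E_0[(\mathbf U'\boldsymbol\theta)^j\varphi(\mathbf U)]/j!$. On the right, it is $\varphi(\boldsymbol\theta)/(2^rr!)$ if $j=k+2r$ for an integer $r\ge0$, and zero otherwise. It remains to divide by $\mathrm E[R^{j+k}]>0$, which for $j=k+2r$ is the chi-square moment $\prod_{i=0}^{k+r-1}(p+2i)$. ∎

## B Proofs of Section 5

*Proof of Theorem 1.* Taylor's formula with Peano remainder gives, uniformly in $\mathbf u\in\mathcal S^{p-1}$,
$$
f(\kappa_n\mathbf u'\boldsymbol\theta)=\sum_{j=0}^q f^{\underline j}(0)\,\kappa_n^j\,\frac{(\mathbf u'\boldsymbol\theta)^j}{j!}+o(\kappa_n^q).
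$$
Multiply by $\mathbf G(\mathbf u)$, whose norm is constant, and integrate with respect to $\nu_p$. By (3), we obtain, in $\ell^2$,
$$
\mathrm E_0\big[f(\kappa_n\mathbf U'\boldsymbol\theta)\mathbf G(\mathbf U)\big]=\sum_{j=0}^qf^{\underline j}(0)\,\kappa_n^j\,\mathbf b_j+o(\kappa_n^q).
$$
Every term with $j<q$ vanishes: either $j$ is visible and $f^{\underline j}(0)=0$, or it is not and $\mathbf b_j=\mathbf 0$. As the denominator in (2) tends to one,
$$
\boldsymbol\mu_n:=\sqrt n\,\mathrm E[\mathbf G(\mathbf U_1)]=\sqrt n\,\kappa_n^q\,\big(f^{\underline q}(0)\,\mathbf b_q+o(1)\big),
$$
where $\sqrt n\,\kappa_n^q\to\tau^q$. Also, $\mathbf T^{(n)}-\boldsymbol\mu_n\stackrel{\mathcal D}{\to}\mathbf W$ by Proposition 2.

(i) Here $\boldsymbol\mu_n\to\tau^qf^{\underline q}(0)\mathbf b_q$, so that
$$
S_v^{(n)}\stackrel{\mathcal D}{\to}\big\|\mathbf W+\tau^qf^{\underline q}(0)\mathbf b_q\big\|^2
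=\sum_{k=1}^\infty v_k^2\,\big\|\mathbf N_k+\tau^qf^{\underline q}(0)\beta_{k,q}\mathbf G_{p,k}(\boldsymbol\theta)\big\|^2.
$$
This is (4), because $\|\mathbf G_{p,k}(\boldsymbol\theta)\|^2=d_{p,k}$.

(ii) Here $f^{\underline q}(0)\mathbf b_q\ne\mathbf 0$, so $\|\boldsymbol\mu_n\|\to\infty$. Hence $\|\mathbf T^{(n)}\|\ge\|\boldsymbol\mu_n\|-O_{\mathrm P}(1)$ diverges in probability. ∎

*Proof of Corollary 1.* The smallest visible integer is $k_v$, so Theorem 1 applies with $q=k_v$. We have $v_k=0$ for $k<k_v$ and $\beta_{k,k_v}=0$ for $k>k_v$, while $\xi_{p,k_v,k_v}=\xi_{p,k_v}$. ∎

*Proof of Corollary 2.* (i) Apply Theorem 1 with $k_*$ in place of $q$. Inserting the indicator does not change (4), since $v_k\beta_{k,k_*}=0$ whenever the indicator is zero.

(ii) Apply Theorem 1 with the given $q$. Either $f^{\underline q}(0)=0$ or $q$ is not visible, and in both cases $v_k^2\xi_{p,k,q}(\tau)=0$ for all $k$. For the last claim, note that if $v$ is supported on ranks of one parity, then every visible integer has that parity and is at least $k_v$. ∎

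*Proof of (5).* By (1), the function
$$
\varphi(\mathbf u):=t_{p,k}C_k(\mathbf u'\boldsymbol\theta)=\mathbf G_{p,k}(\boldsymbol\theta)'\mathbf G_{p,k}(\mathbf u)/\sqrt{d_{p,k}}
$$
is a unit vector of $\mathcal H_k^p$ with $\varphi(\boldsymbol\theta)=\sqrt{d_{p,k}}$. Each member of (5) equals $\mathrm E_0[(\mathbf U'\boldsymbol\theta)^j\varphi(\mathbf U)]$. For the first, use Proposition 3. For the second, expand $s^j$ in $C_0,\ldots,C_j$ and use the orthogonality of harmonics of different degrees. For the third, expand $C_k$ in monomials. ∎
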